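# Learning deterministic ω-automata: polynomial data suffices, polynomially many small queries do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deterministic Büchi, co-Büchi, parity and Muller automata are identifiable in the limit using polynomial time and data. In particular, one polynomial-time learner infers every ω-regular language from a sample polynomial in its smallest deterministic parity automaton. We also prove, unconditionally, that learning deterministic Büchi automata with membership and equivalence queries requires exponentially many queries or exponentially large deterministic hypotheses. One step of the positive result resembles the decontamination method that Fisman, Frenkel and Zilles introduced for symbolic automata.

## 1. Introduction

A *lasso* is a word $uv^\omega$, given by finite words $u$ and $v\ne\varepsilon$. Its length is $|u|+|v|$. A *sample* $S$ is a finite set of lassos, each labelled 0 or 1, without contradictory labels. Its total length is $\|S\|$. Samples are compared as sets of labelled infinite words.

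A class of automata is *identifiable in the limit using polynomial time and data* [12, 15] if some polynomial-time algorithm has two properties.

1. It maps every sample to a consistent automaton of the class.
2. Every language $L$ of the class has a *characteristic sample* $S_L$, of size polynomial in its smallest automaton, such that the output recognises $L$ on every sample $S\supseteq S_L$ consistent with $L$.

In *query learning* [1], the learner instead asks whether lassos belong to $L$ and proposes hypotheses. The teacher answers a hypothesis with "yes" or a counterexample.

DFAs are efficiently learnable in both models. For deterministic Büchi and parity automata, both questions have remained open [3, 6, 7].

### Previous results

**Samples.** Polynomial time and data were achieved for automata with one state per residual language by Angluin, Fisman and Shoval [4] and by Bohn and Löding [5]. Bohn and Löding [6] gave a polynomial-time learner for all deterministic parity automata, but its data bound is exponential in general. They record that no learner with polynomial data is known.

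Two later results change the representation. Bohn, Li, Löding and Schewe [7] learn certain families of DFAs, which can be exponentially larger than parity automata. Löding and Walukiewicz [18] learn history-deterministic co-Büchi automata. This covers only co-Büchi languages, and the output is nondeterministic.

**Queries.** Maler and Pnueli [19] learn weak deterministic Büchi automata in polynomial time. Michaliszyn and Otop [20] learn general deterministic automata using additional queries about the structure of the target. NP-hardness of minimisation [21] obstructs only learners that must return minimum automata. We know of no earlier superpolynomial query lower bound for deterministic Büchi automata.

### New results

**Theorem A.** *Fix one of the following acceptance types, on states or on transitions: Büchi, co-Büchi, generalised Büchi, generalised co-Büchi, parity, or Muller with an explicit table. Deterministic automata of this type are identifiable in the limit using polynomial time and data. On every consistent extension of $S_L$, the learner returns the same smallest automaton for $L$.*

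Size here means description length.

**Theorem B.** *Let $n\ge2$ be even and $q\ge1$. Consider any query learner, possibly randomised and computationally unbounded, whose hypotheses are deterministic automata with arbitrary acceptance conditions. There are a deterministic Büchi automaton with $n^3$ states over three letters, and a teacher for it, such that:*

1. *every counterexample to an $m$-state hypothesis has length $O(m^2n^6)$;*
2. *the probability that the learner receives "yes" within $q$ queries, having used only hypotheses with fewer than $\binom n{n/2}$ states, is at most $q\,n^3e^{-n}$.*

*The same holds for co-Büchi targets.*

Theorem B uses acceptance on transitions. Acceptance on states at most doubles the target.

Consequently, no learner for $M$-state deterministic Büchi, co-Büchi, parity, Rabin or Streett automata uses deterministic hypotheses of size polynomial in $M$ and a number of queries polynomial in $M$ and the longest counterexample. Section 7 states the limits of both theorems.

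### Method

Fisman, Frenkel and Zilles [11] identify symbolic automata by choosing least concrete representatives, which reduce the problem to DFA inference. Their *decontamination* step recovers these representatives from any larger sample. It works because correctly labelled examples cannot supply a witness smaller than the least one.

We borrow their term for a similar step, which concerns witnesses about the loops of an ω-automaton. Least witnesses let us isolate one loop at a time and infer it as a DFA.

Other ingredients have precedents. Simulating queries by samples goes back to Goldman and Mathias [13]. Our families of loops follow the alternating cycle decomposition [8]. Synchronising words play the role of the pointed pairs of [18], and our diagrams are related to layered automata [9]. Theorem B combines an argument in the style of approximate fingerprints [2], a variant of the language of Kuperberg and Skrzypczak [16], and random resolution of nondeterminism (compare [14]).

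## 2. Preliminaries

The unary case is trivial, so assume that the alphabet $\Sigma$ contains two letters $0,1$.

A *graph* is finite and edge-labelled, with at most one outgoing edge for each vertex and label. Write $|G|$ for its number of vertices. Write $\mathrm{Paths}(G)$ for the labels of its finite paths, starting anywhere.

A *loop* is a nonempty set of edges forming a strongly connected subgraph. The *components* of an edge set are its maximal loops.

An *automaton* is a graph with an edge for every state and letter of $\Sigma$, an initial state, and a value $\mathrm{acc}(Z)\in\{0,1\}$ for every loop $Z$. A word is accepted if the edges its run uses infinitely often form a loop of value 1.

**Lemma 1.** *Let $\Gamma$ be a loop with $e$ edges.*

*(a) Any two of its vertices, possibly equal, are joined by a path of length at most $2e^2$ that uses exactly the edges of $\Gamma$.*

*(b) If $\mathrm{Paths}(\Gamma)\not\subseteq\mathrm{Paths}(C)$ for a graph $C$, then some closed path using exactly the edges of $\Gamma$ has length at most $e|C|^2+2e^2$ and a label outside $\mathrm{Paths}(C)$.*

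*Proof.* For (a), visit the edges one by one along shortest paths.

For (b), grow a path in $\Gamma$, and track the set of endpoints of equally labelled paths in $C$. Suppose this set contains $h$. By strong connectivity, some continuation in $\Gamma$ cannot be read from $h$. A shortest one repeats no pair of vertices, so it has length at most $e|C|$. Appending it shrinks the set. After at most $|C|$ rounds the set is empty. Close the path using (a). ∎

Applying (a) in the product shows that inequivalent automata with $e$ and $e'$ edges differ on a lasso of length $O((ee')^2)$.

Let an automaton have edge set $\Delta$. For $X\subseteq\Delta$, let $\mathrm{Max}_c(X)$ consist of the inclusion-maximal loops of value $c$ inside $X$. A *skeleton* is a family $\mathcal K$ of loops such that
$$\mathrm{Max}_c(X)\subseteq\mathcal K\qquad\text{for all }c\in\{0,1\},\ X\in\mathcal K\cup\{\Delta\}.$$
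Every loop is contained in a member of $\mathcal K$.

**Lemma 2.** *(a) If $K$ is minimal among the members of a skeleton containing a loop $Z$, then all loops $Z'$ with $Z\subseteq Z'\subseteq K$ have the same value.*

*(b) For the types in Theorem A, a skeleton is computable in polynomial time.*

*(c) For these types, one can decide equivalence, and find a separating lasso if there is one, in polynomial time.*

*Proof.* (a) If $Z'$ had value $c\ne\mathrm{acc}(K)$, it would lie in a member of $\mathrm{Max}_c(K)$. This contradicts minimality.

(b) *Parity,* including Büchi and co-Büchi. For each priority $i$, take the components of the edges of priority at least $i$. Let $X$ be one of these or $\Delta$. A loop in $X$ with least priority $j$ lies in a component for $j$. That component is inside $X$ and has the same value.

*Generalised Büchi,* with edge sets $B_i$. Take the components of $\Delta$ and of each $\Delta\setminus B_i$. Accepting loops are closed under enlargement, and every rejecting loop lies in a component of some $\Delta\setminus B_i$, all of whose subloops are rejecting. So this is a skeleton. Complementing acceptance preserves skeletons.

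*Muller,* with table $\mathcal M$. Colour each edge by itself, or by its source for acceptance on states. Let $\Delta[C]$ be the edges with colours in $C$. Take the components of $\Delta$, of $\Delta[C]$, and of $\Delta[C\setminus\{d\}]$, for $C\in\mathcal M$ and $d\in C$.

Let $X$ be one of these or $\Delta$, and let $Z\in\mathrm{Max}_c(X)$ have colour set $C$. If $c=1$, then $Z$ is a component of $\Delta[C]$ and is listed. It is also listed if it is a component of $X$.

Otherwise, choose a loop $Z'$ with $Z\subsetneq Z'\subseteq X$ whose colour set $C'$ is minimal. It is accepting, so $C'\in\mathcal M$ and there is $d\in C'\setminus C$. The component of $\Delta[C'\setminus\{d\}]$ containing $Z$ lies in $X$. It equals $Z$ by minimality of $C'$.

(c) Two automata differ exactly when some reachable loop $Z$ of their product has projections of different values. Choose minimal skeleton members $K,K'$ containing these projections. Among the product edges projecting into $K$ and $K'$, the component containing $Z$ also has projections of different values, by (a). It therefore suffices to examine these components for all pairs $K,K'$. Lemma 1(a) supplies the lasso. ∎

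## 3. Decontamination

A *search program* is a deterministic program with two instructions for accessing an unknown language $L$.

- **Member** tests whether a lasso belongs to $L$.
- **Search** returns the least tuple of finite words passing a specified test, or reports that none exists.

Tuples are ordered by total length and then lexicographically. The program has finitely many tests, each of fixed arity. A test may read the program's memory and call Member. It runs in time polynomial in the lengths of the memory and the tuple.

The *cost* of a run is its number of steps, where a search is charged only one plus the length of its result.

**Lemma 3.** *For every search program $\Pi$ there is a polynomial-time algorithm Replay with the following property. If $\Pi$ halts on $L$ at cost $t$, then there is a sample $S_0$ for $L$, of size polynomial in $t$, such that Replay returns the output of $\Pi$ on every sample $S\supseteq S_0$ consistent with $L$.*

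*Proof.* Let $W(S)$ be the set of prefixes of length at most $\|S\|$ of words in $S$. Replay simulates $\Pi$ up to cost $\|S\|$, and fails if $\Pi$ has not halted by then.

It answers Member from $S$, failing if the lasso is absent. This takes polynomial time, because $uv^\omega$ and $u'v'^\omega$ are equal if they agree on their first $|u|+|u'|+|v||v'|$ letters.

To answer Search, it runs the test on every tuple from $W(S)$. It discards a tuple if the test asks about an absent lasso. It returns the least tuple that passes, or "none".

Now consider the true run on $L$. Let $S_0$ contain the following words, correctly labelled:

- every lasso queried outside a search;
- for each successful search, the lassos queried by the test on the returned tuple;
- $x10^\omega$ for each word $x$ in a returned tuple;
- $0^t10^\omega$.

This sample has polynomial size. Every representation of $x10^\omega$ is longer than $x$. Hence any $S\supseteq S_0$ has $\|S\|>t$, and every returned word belongs to $W(S)$.

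Suppose $S$ is consistent with $L$ and the simulation has been correct so far. A tuple that passes in the simulation also passes with oracle $L$. The true least tuple, if there is one, is available and passes in the simulation. So the next search is answered correctly, as is the next Member instruction. Induction completes the proof. ∎

## 4. Recovering the language

**Proposition 4.** *There is one search program with the following property. If $L$ has an automaton with edge set $\Delta$ and skeleton $\mathcal K$, the program halts at cost polynomial in $k_0=|\Delta||\mathcal K|$. From its output, membership of any lasso in $L$ can be decided in polynomial time.*

Fix such an automaton $A$, with $n$ states, all reachable without loss of generality. The program knows neither $A$ nor $k_0$.

### 4.1 Cycles and diagrams

Given a test for a right congruence of finite index, the *Nerode construction* builds its automaton. Start with $\varepsilon$, examine the one-letter extensions of the retained words, and retain each extension that is inequivalent to all words retained so far.

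We can test $u^{-1}L=u'^{-1}L$ by searching for a lasso that separates these residuals. If one exists, a short one exists by Lemma 1. Thus the program constructs, at polynomial cost, the residual automaton $R$ and an access word $u_r$ for each state $r$. We have $|R|\le n$.

Let $E$ be the edge set of $R$. For the rest of this section, graphs are labelled by $E$. Each edge of $R$ is labelled by itself, and each edge of $A$ by its image in $R$. Then $\mathrm{Paths}(A)=\mathrm{Paths}(R)$. For searching, words over $E$ are coded in binary.

A *cycle* is a nonempty word $\gamma$ over $E$ that is a closed path of $R$. If it starts at $r$ and spells $v\in\Sigma^+$, let $\mathrm{val}(\gamma)$ be the truth value of $u_rv^\omega\in L$. One Member instruction computes it. Moreover,

$$\text{if a power of }\gamma\text{ labels a closed path of }A\text{ with edge set }Z,\text{ then }\mathrm{val}(\gamma)=\mathrm{acc}(Z).\tag{1}$$

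Indeed, the first state of that path accepts $u_r^{-1}L$.

A graph $G$ *carries* $\gamma$ if all powers of $\gamma$ belong to $\mathrm{Paths}(G)$. By the pigeonhole principle, this holds exactly when $\gamma^j$ labels a closed path of $G$ for some $1\le j\le|G|$. It is decidable in polynomial time.

A *diagram* is a rooted acyclic digraph whose nodes are pairs $(G,b)$ of a graph and a bit, with root $(R,0)$. A *violation* at $(G,b)$ is a cycle of value $1-b$ that is carried by $G$ but by none of the node's children.

A diagram without violations decides membership. Given a lasso, follow it in $R$ until it repeats a cycle $\gamma$. The lasso belongs to $L$ exactly when $\mathrm{val}(\gamma)=1$. Starting at the root, move to a child carrying $\gamma$ for as long as possible. The bit of the final node is $\mathrm{val}(\gamma)$.

**Lemma 5.** *If a node has a violation, it has one of length polynomial in $|\Delta|$ and the size of the diagram.*

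*Proof.* Let $\gamma$ be a violation at $(G,b)$, and let $C$ be the disjoint union of the children's graphs. The product $G\times A$ carries $\gamma$, so some power of $\gamma$ labels a closed path in it, with edge set $\Gamma$. Since $C$ does not carry $\gamma$, we have $\mathrm{Paths}(\Gamma)\not\subseteq\mathrm{Paths}(C)$.

Lemma 1(b) gives a short cycle carried by $G$ and by no child. Its closed path has the same edge set $\Gamma$, so by (1) it has the same value as $\gamma$. ∎

### 4.2 Finding the children of a node

For a loop $K$, let $\min K$ be obtained by merging vertices from which the same words can be read within $K$. This is the Fischer cover of symbolic dynamics [17]. It is a strongly connected graph with $\mathrm{Paths}(\min K)=\mathrm{Paths}(K)$.

**Lemma 6.** *There is a search procedure $\mathrm{Split}(G,c,k)$ with the following property. Suppose $k\ge k_0$, $|G|\le k$, and $\mathrm{Paths}(G)=\mathrm{Paths}(X)$ for some $X\in\mathcal K\cup\{\Delta\}$. Then Split halts at cost polynomial in $k$ and returns graphs of the form $\min K$ with $K\in\mathrm{Max}_c(X)$. Every cycle of value $c$ carried by $G$ is carried by one of them.*

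*Proof.* Among the path languages of members of $\mathrm{Max}_c(X)$, take the inclusion-maximal ones. Choose one loop for each, and call these loops $K_1,\dots,K_r$. Let $D$ be their disjoint union and put $F=\mathrm{Paths}(D)$. Then $|D|\le n|\mathcal K|\le k$. The procedure will return $\min K_1,\dots,\min K_r$.

Let $P$ be the set of cycles of value $c$ carried by $G$. The program can test membership in $P$. We use two facts.

- **(P1)** Every $\gamma\in P$ is carried by some $K_i$. Indeed, $X$ carries $\gamma$, so by (1) a loop of value $c$ inside $X$ carries it.
- **(P2)** If $w\in F$, then $wy\in P$ for some $y$ with $|y|\le2k^2$. To see this, close a path labelled $w$ in $K_i$ by a path using all edges of $K_i$.

Fact (P1) gives the last assertion of the lemma, once the graphs are found.

**Step 1: a membership test for $F$.** Start with $Y=\varnothing$. Repeatedly search for $w,y$ such that
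$$1\le|w|\le3k^4,\qquad |y|\le2k^2,\qquad wy\in P,\qquad wy'\notin P\ \text{ for all }y'\in Y.$$
After each success, add the words $y(wy)^i$, for $0\le i<2k$, to $Y$.

To bound the number of successes, consider one of them. For some $j\le n$, the word $(wy)^j$ labels a closed path in $X$. Let $p$ be its first state, $q$ its state after $w$, and $Z$ its edge set. Then $\mathrm{acc}(Z)=c$. Choose a minimal $K\in\mathcal K$ with $Z\subseteq K\subseteq X$, and assign the triple $(K,p,q)$ to this success.

The added word $y^*=y(wy)^{2j-1}$ leads from $q$ to $p$ using exactly the edges of $Z$. By Lemma 2(a), $w'y^*\in P$ for every $w'$ leading from $p$ to $q$ within $K$. No later success can therefore be assigned the same triple. There are at most $|\mathcal K|n^2\le k^2$ successes.

When the search fails, (P1) and (P2) give
$$w\in F\iff wy\in P\text{ for some }y\in Y\qquad(1\le|w|\le3k^4).\tag{2}$$
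Later tests may thus use both membership and non-membership in $F$, for words of these lengths.

**Step 2: short words isolate each vertex.** This step is used only in the analysis. For a vertex $p$ of $D$, let $F_p$ be the set of words readable from $p$. Let $Dx$ be the set of endpoints of paths labelled $x$. Then
$$x^{-1}F=\bigcup_{p\in Dx}F_p.$$
If $F_p\not\subseteq F_q$, a shortest word in $F_p\setminus F_q$ has length at most $k^2$.

*Claim.* Every vertex $p$ of $K_i$ has a word $x_p$ with $1\le|x_p|\le k^3$, such that $Dx_p$ lies in $K_i$ and $x_p^{-1}F=F_p$.

Start with the label $x$ of an edge of $K_i$. While there are $q,q'\in Dx$ with $q$ in $K_i$ and $F_q\not\subseteq F_{q'}$, append a shortest word of $F_q\setminus F_{q'}$. Each round shrinks $Dx$ and keeps a vertex of $K_i$ in it. There are at most $k-1$ rounds.

At the end, $F_q\subseteq F_{q'}$ whenever $q,q'\in Dx$ and $q$ is in $K_i$. If $q'$ is in $K_j$, strong connectivity gives $\mathrm{Paths}(K_i)\subseteq\mathrm{Paths}(K_j)$, and hence $i=j$. So all vertices of $Dx$ lie in $K_i$ and have the same language $F_q$. Append a shortest path from $q$ to $p$. The total length is at most $1+(k-1)k^2+(k-1)\le k^3$. This proves the claim.

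**Step 3: infer the loops one at a time.** Search for a *seed*: a word $z\in F$ with $1\le|z|\le k^3$ that labels no path in any graph found so far. If there is none, stop.

Otherwise, repeatedly search for $x,y$ of length at most $k^3$ with
$$xz\in F,\qquad zy\in F,\qquad xzy\notin F,\tag{3}$$
and replace $z$ by $zy$ after each success.

The set $D(xz)$ is a nonempty subset of $Dz$, and $y$ cannot be read from any of its vertices. Thus $0<|D(zy)|<|Dz|$. There are at most $k-1$ replacements. So $|z|\le k^4$ throughout, and (2) applies to every test.

When (3) has no solution, choose a path labelled $z$ from $p$ to $q$, say in $K_i$. Then $(x_pz)^{-1}F=F_q$. If some $q'\in Dz$ had $F_{q'}\not\subseteq F_q$, then $x_p$ and a shortest $y\in F_{q'}\setminus F_q$ would solve (3). Therefore
$$z^{-1}F=F_q.$$

The minimal DFA of $F_q$, without its rejecting sink, is $\min K_i$. This DFA has at most $k+1$ states, so distinct states are separated by words of length at most $k$. Apply the Nerode construction to $z^{-1}F$, testing equivalence by a search for such a word. All tested words have length at most $k^4+2k+1\le3k^4$, so (2) applies. Record $\min K_i$ and search for another seed.

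The seed is a prefix of $z$, so it belongs to $\mathrm{Paths}(K_i)$. Hence each round finds a new $K_i$. Conversely, while some $K_i$ is missing, any of its words $x_p$ is a seed. The procedure stops after exactly $r\le k$ rounds with the required graphs. ∎

### 4.3 Proof of Proposition 4

Define $\mathrm{Build}(k)$ as follows. Start with the root $(R,0)$. Give each unprocessed node $(G,b)$ the children $(H,1-b)$, for $H$ returned by $\mathrm{Split}(G,1-b,k)$. Reuse an existing non-root node if it has the same bit and an isomorphic graph. Isomorphism of strongly connected deterministic graphs is decidable in polynomial time, since the image of one vertex determines the map.

Suppose $k\ge k_0$. By Lemma 6 and induction, every non-root node has the form $(\min K,\mathrm{acc}(K))$ for some $K\in\mathcal K$. There are therefore at most $k+1$ nodes, and the cost is bounded by a fixed polynomial $g(k)$. By Lemma 6, no node has a violation.

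The result is also acyclic. Give each non-root node as weight the least number of edges of a $K\in\mathcal K$ representing it. Apply Lemma 6 with $X$ equal to this $K$. The children are represented by subloops of the opposite value, so they have smaller weight.

The full program constructs $R$ and then tries $k=1,2,\dots$. It runs $\mathrm{Build}(k)$, abandoning the attempt if the cost exceeds $g(k)$. If the result is a diagram, it searches for a violation at each node. It outputs the first diagram without violations.

This happens for some $k\le k_0$. By Lemma 5, the violations found earlier have polynomial length. The total cost is polynomial in $k_0$, and the output decides membership as in Section 4.1. ∎

## 5. Proof of Theorem A

Fix a standard binary encoding of automata of the chosen type. On a sample $S$, the learner does the following.

1. Run Replay for the program of Proposition 4 to obtain a diagram.
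2. Take as *candidates* the automata whose codes belong to $W(S)$.
3. For each inequivalent pair of candidates, compute a separating lasso by Lemma 2(c). Evaluate it with the diagram, and mark the candidate that disagrees.
4. Return the unmarked candidate with the length-lexicographically least code, provided it is consistent with $S$.

If any step fails, return an automaton accepting exactly the positive words of $S$. To build it, take their prefix tree to depth $\|S\|^2+\|S\|$. At this depth, distinct words have separated and are periodic. Attach the appropriate simple cycle at each leaf, and send missing transitions to a rejecting sink. Each acceptance type can accept precisely the attached cycles with polynomial size.

The learner thus runs in polynomial time and is always consistent.

Let $A_L$ be the automaton for $L$ with the least code, and call that code $x$. By Lemma 2(b), Proposition 4 and Lemma 3, there is a sample $S_0$ of size polynomial in $|x|$ on whose consistent extensions step 1 yields a correct diagram. Let $S_L$ be $S_0$ together with the correctly labelled word $x10^\omega$.

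On any consistent extension of $S_L$, the automaton $A_L$ is a candidate. It is never marked, since the diagram is correct. Every candidate for another language is marked when compared with $A_L$. The learner therefore returns $A_L$. ∎

**Remark.** One example in $S_L$ spells out an automaton. The definition permits this, but that example cannot identify $L$, because an extension of the sample may spell out arbitrarily many rivals. The substance of the proof is Proposition 4, which recovers $L$ without being given any automaton.

## 6. Proof of Theorem B

We construct a language that has no small deterministic automaton, although a random small automaton agrees with it on any fixed word with overwhelming probability.

Place $n$ tokens on the positions $\mathbb Z_n$. The letter $\mathtt a$ rotates the positions by one. The letter $\mathtt b$ swaps positions 0 and 1. The letter $\mathtt c$ *hits* the token at position 0 and moves nothing. Define
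$$L_n=\{w:\text{some token is hit only finitely often}\}.$$

Let $T$ be the graph on $\mathbb Z_n$ describing these moves, with the $\mathtt c$-edge at 0 omitted. Then $w\in L_n$ exactly when some suffix of $w$ labels an infinite path of $T$. Words over $\{\mathtt a,\mathtt b\}$ induce all permutations of the positions.

**Lemma 7.** *Every automaton for $L_n$, whatever its acceptance condition, has at least $\binom n{n/2}$ states.*

*Proof.* Suppose $H$ recognises $L_n$ with fewer states. Call a state *settled* if it lies in a strongly connected component of the $\{\mathtt a,\mathtt b\}$-edges that no such edge leaves. From every state, some word over $\{\mathtt a,\mathtt b\}$ reaches a settled state.

For settled $h$, let $\mathcal G_h$ be the group of permutations induced by closed $\{\mathtt a,\mathtt b\}$-paths at $h$. Fix a return word to $h$ from each state of its component. Every permutation, followed by the permutation of one of these return words, belongs to $\mathcal G_h$. Hence
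$$|\mathcal G_h|\ge n!/|H|>((n/2)!)^2.$$

If all orbits of $\mathcal G_h$ had sizes $n_i\le n/2$, its order would be at most $\prod_i n_i!\le((n/2)!)^2$, because $(j!)^{1/j}$ increases with $j$. So $\mathcal G_h$ has an orbit $O_h$ of size at least $n/2+1$.

Construct $w=y_0y_1y_2\cdots$, where $y_0$ reaches a settled state $h_1$. Starting at $h_i$, the block $y_i$ does three things:

1. It follows a closed path through all $\{\mathtt a,\mathtt b\}$-edges of the component of $h_i$.
2. It moves token $i\bmod n$ to position 0 and hits it.
3. It uses $\mathtt a,\mathtt b$ to reach a settled state $h_{i+1}$.

Every token is hit infinitely often, so $w\notin L_n$.

By the orbit sizes, $y_i$ maps at least two positions of $O_{h_i}$ into $O_{h_{i+1}}$. It contains only one $\mathtt c$. So for one of these positions, say $p_i$, the token starting there is not hit during $y_i$.

Choose a token that is in $O_{h_1}$ after $y_0$. Before each block $y_i$, insert a closed $\{\mathtt a,\mathtt b\}$-path at $h_i$ that moves this token to $p_i$. This is possible by induction, since the token is then in $O_{h_i}$. The token is never hit after $y_0$, so the resulting word $w'$ belongs to $L_n$.

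Each inserted path uses only edges that the following block also uses. The runs on $w$ and $w'$ therefore use the same edges infinitely often, a contradiction. ∎

**Lemma 8.** *An $m$-state automaton $H$ that does not recognise $L_n$ disagrees with it on a lasso of length $O(m^2n^2)$.*

*Proof.* Suppose $H$ rejects some $w\in L_n$. Its run, paired with an infinite path of $T$, eventually stays in a loop of $H\times T$ whose projection to $H$ is rejecting. Lemma 1(a) gives a period of length $O(m^2n^2)$ covering this loop.

Suppose instead that $H$ accepts some $w\notin L_n$. The accepting loop contains a path whose label hits every token, and so lies outside $\mathrm{Paths}(T)$. Lemma 1(b) gives a period of length $O(mn^2+m^2)$ that covers the loop and hits every token.

In either case, prepend a shortest word reaching the start of the period in $H$. This does not affect membership in $L_n$. ∎

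Put $N=n^2$. For a table $\sigma:\mathbb Z_N\to\mathbb Z_n$, define a co-Büchi automaton $B_\sigma$ with states $\mathbb Z_N\times\mathbb Z_n$ and initial state $(0,0)$. In state $(i,p)$, it follows the edge of $T$ from $p$ if there is one, leaving $i$ unchanged. Otherwise it *jumps* to $(i+1,\sigma(i+1))$. It accepts if it jumps finitely often.

**Lemma 9.** *For every infinite word $w$ and uniformly random $\sigma$,*
$$\Pr_\sigma[B_\sigma\text{ disagrees with }L_n\text{ on }w]\le n^3e^{-n}.$$

*Proof.* Every word accepted by $B_\sigma$ belongs to $L_n$. So let $w\in L_n$, and fix a token and a time $t$ after which it is never hit.

Start $B_\sigma$ in a fixed state on the suffix after time $t$. Its first $N$ jumps read distinct entries of $\sigma$. Conditional on the preceding run, each jump lands on the chosen token with probability $1/n$, and in that case no further jump occurs. The probability of infinitely many jumps is thus at most $(1-1/n)^N\le e^{-n}$.

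The actual state at time $t$ depends on $\sigma$. A union bound over all $n^3$ states covers this dependence. ∎

*Proof of Theorem B.* Define an *ideal teacher* that answers according to $L_n$ and returns shortest counterexamples. By Lemma 7, it never accepts a hypothesis with fewer than $\binom n{n/2}$ states.

For each $\sigma$, define a truthful teacher for $B_\sigma$. It gives the ideal teacher's answer whenever that answer is valid for $B_\sigma$. Otherwise it answers correctly, using a shortest counterexample if one is needed. Lemmas 1 and 8 give assertion 1.

Fix the learner's random choices. Run it against the ideal teacher for $q$ queries, stopping before any hypothesis with at least $\binom n{n/2}$ states. The queried words and counterexamples form a set of at most $q$ lassos, independent of $\sigma$.

By Lemma 9, with probability at least $1-qn^3e^{-n}$, the automaton $B_\sigma$ agrees with $L_n$ on all of them. In that event the learner has the same interaction with the truthful teacher, and it receives no "yes".

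Averaging over the learner's random choices and then fixing $\sigma$ proves assertion 2 for co-Büchi targets. Complementing all targets, hypotheses and membership answers gives the Büchi case. ∎

## 7. Scope

Theorem A asserts that polynomial characteristic samples exist, as the standard definition requires. It does not show that they can be constructed in polynomial time. It also does not cover size measured by Rabin or Streett automata, whose skeletons can be exponential (compare [10]).

Theorem B concerns deterministic hypotheses, and its teacher returns short but not necessarily shortest counterexamples. Angluin's convention lets the running time, and hence the hypothesis size, grow with the longest counterexample received. We do not exclude a learner that exploits this by provoking exponentially long counterexamples. Theorem B does show that any learner polynomial under that convention must propose hypotheses with $2^{\Omega(M^{1/3})}$ states on some $M$-state targets.
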